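\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\k{{\Bbbk}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\l{{\mathfrak l}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\u{{\mathfrak u}}
\def\D{{\mathcal D}}
\def\O{{\mathcal O}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mat}{Mat}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}[section]

\begin{document}
\title{The Kac--Weisfeiler bound over truncated Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
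Let $\g$ be a Chevalley form of a simple Lie algebra, $\k$ an
algebraically closed field of characteristic $p$, and $\chi$ a linear
function on $\g_\k$ whose coadjoint orbit has dimension $2d(\chi)$. We
consider the $\g$-modules which are free of finite rank over the ring
of Witt vectors $W_n(\k)$ and have generalised $p$-character $\chi$. We
prove that their ranks are divisible by $p^{nd(\chi)}$ whenever $p$ is
odd and exceeds the number of positive roots, and that for $p\gg0$
every positive multiple of $p^{nd(\chi)}$ occurs. This extends to all
$n$ the Kac--Weisfeiler conjecture and Humphreys' conjecture on small
modules, which are the case $n=1$. We also treat Weyl algebras and
obtain a form of Bernstein's inequality modulo $p^n$. The divisibility
comes from the cyclic homology of differential operators on the flag
scheme, and the modules of minimal rank from finite $W$-algebras.
\end{abstract}
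\maketitle

\section{\bf Introduction}

\subsection{}
Let $\k$ be an algebraically closed field of characteristic $p>0$ and
$\g_\k$ the Lie algebra of a simple, simply connected algebraic
$\k$-group $G_\k$. For $\chi\in\g_\k^*$ put
$d(\chi):=\frac12\dim G_\k\cdot\chi$. Kac and Weisfeiler conjectured in
\cite{WK} that $p^{d(\chi)}$ divides the dimension of every finite
dimensional $\g_\k$-module with $p$-character $\chi$. Premet proved
this under mild assumptions on $p$ in \cite{P95}, and
Bezrukavnikov, Mirkovi\'c and Rumynin later gave a geometric proof for
larger $p$; see \cite{BMR}. Kac, Humphreys and Premet asked whether a
module of dimension exactly $p^{d(\chi)}$ always exists. For $p\gg0$
this was reduced in \cite{P10} to a question about finite
$W$-algebras, and Premet and Topley gave a positive answer under the
standard hypotheses in \cite{PT}.

This paper answers the same two questions for representations modulo
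$p^n$. Here little is known even for Weyl algebras, which cease to be
Azumaya algebras when $n\ge2$. Their centres were described by Stewart
and Vologodsky in \cite{SV}. The closest earlier work is the recent
paper \cite{MT} of Mamani-Velasco and Tikaradze on the first Weyl
algebra. Its representations on free $W_n(\k)$-modules have rank
divisible by $p^n$, and \cite{MT} determines which of its
representations over $\k$ lift to $W_2(\k)$. We know of no earlier
work determining the possible ranks for simple Lie algebras, or for
higher Weyl algebras, when $n\ge2$.

\subsection{}\label{setup}
Let $R$ be the ring of Witt vectors of $\k$ and
$R_n:=R/p^nR=W_n(\k)$. Let $G$ be a simple, simply connected Chevalley
group scheme over $R$ with Lie algebra $\g$, root system $\Phi$ and
Weyl group $W$. Write $N$ for the number of positive roots. For an
$R$-module $M$ set $\overline M:=M/pM$.

A {\it $\g$-lattice over $R_n$} is a $U(\g)$-module $V$ which is a free
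$R_n$-module of finite rank. We say that $V$ (or $\overline V$) has
{\it generalised $p$-character} $\chi$ if $x^p-x^{[p]}-\chi(x)^p$ acts
nilpotently on $\overline V$ for all $x\in\g_\k$. Every lattice is a
direct sum of lattices having a generalised $p$-character; see
(\ref{central}).

\begin{theorem}\label{A}
Suppose $p$ is odd and $p>N$. Then for all $n\ge1$ and all
$\chi\in\g_\k^*$ the rank of any $\g$-lattice over $R_n$ with
generalised $p$-character $\chi$ is divisible by $p^{nd(\chi)}$.
\end{theorem}

For the remaining very good primes we prove the divisibility up to a
factor depending only on $\Phi$; see Theorem~\ref{div}. Our second
result shows that the exponent cannot be improved.

\begin{theorem}\label{B}
There is a number $p_0=p_0(\Phi)$ such that for all $p>p_0$, all
$n\ge1$ and all $\chi\in\g_\k^*$ there exists a $\g$-lattice over $R_n$
of rank $p^{nd(\chi)}$ with generalised $p$-character $\chi$.
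\end{theorem}

We do not obtain an explicit value of $p_0$. Taking direct sums gives:

\begin{corollary}
If $p\gg0$, then for every $n\ge 1$ the ranks of the nonzero
$\g$-lattices over $R_n$ with generalised $p$-character $\chi$ are
exactly the positive multiples of $p^{nd(\chi)}$.
\end{corollary}

\subsection{}
Theorem~\ref{A} also restricts the infinite dimensional modules that
lift to $R_n$. Let $Z_p$ be the $p$-centre of $U(\g_\k)$, generated by
all $x^p-x^{[p]}$. Its maximal ideals are parametrised by $\g_\k^*$, so
the support over $Z_p$ of a finitely generated $U(\g_\k)$-module is a
closed subset of $\g_\k^*$, called the {\it $p$-support}. The {\it
multiplicity} of an irreducible component is the length of the module
over the local ring of $Z_p$ at the generic point of that component.

\begin{theorem}\label{C}
Suppose $p$ is odd and $p>N$. Let $M$ be a finitely generated
$U(\g)/p^nU(\g)$-module which is flat over $R_n$. Let $\Sigma$ be an
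irreducible component of the $p$-support of $\overline M$, of dimension
$s$ and multiplicity $\mu$, and put $d:=\max_{\chi\in\Sigma}d(\chi)$.
If $s\le d$, then $\mu$ is divisible by $p^{\,d+(n-1)(d-s)}$.
\end{theorem}

In particular, $s\ge d$ if $\overline M$ lifts to $R_n$ for all $n$.
This is an inequality of Bernstein type; compare the one proved for
affinoid enveloping algebras in \cite{AW}. For Weyl algebras we have
the following result, valid for all primes.

\begin{theorem}\label{D}
If the $d$-th Weyl algebra over $R_n$ acts on a free $R_n$-module of
rank $r$, then $p^{nd}$ divides $(d-1)!\,r$. For $p\ge d$ the nonzero
ranks which occur are exactly the positive multiples of $p^{nd}$.
\end{theorem}

\subsection{}
Reduction modulo $p$ only gives divisibility by $p^{d(\chi)}$. Taking
the trace of a commutator, as in Gabber's proof of the integrability of
characteristic varieties \cite{Ga}, gives at best divisibility by
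$p^n$. To reach $p^{nd}$ we replace the trace by the Chern character
with values in the cyclic homology group $\HC_{2d-2}$. It is essential
to compute this group over $R$ rather than over $R_n$, for then
$\HC_{2d-2}(R_n)\cong R/p^{nd}R$ when $d\le p$. This is explained in
Section~2, where we also prove Theorem~\ref{D}. The mechanism is
related to the divisibility and vanishing of Chern classes of crystals
studied by Esnault--Shiho \cite{ES} and Bhatt \cite{Bh}.

In Section~3 we remove from the flag scheme all Schubert cells of
dimension less than $d$ and show that the class of the free module over
differential operators then vanishes in $\HC_{2d-2}$. The computation
uses Brylinski's complex \cite{Br}. In Section~4 we deduce
Theorems~\ref{A} and~\ref{C}. From \cite{BMR} we take the idea of
expressing the rank of a module through the Euler characteristic of a
complex supported on a Springer fibre. Theorem~\ref{B} is proved in
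Section~5. There we rely on Premet's construction of small modules
from $1$-dimensional representations of finite $W$-algebras
\cite{P10}.

\section{\bf Lattices and higher traces}

\subsection{}\label{central}
We start with a well-known way of producing central elements modulo
$p^n$; cf.\ \cite{SV}.

\begin{lemma}\label{power}
If $\tilde z\in U(\g)$ lifts an element $z\in Z_p$, then
$\tilde z^{\,p^{n-1}}$ is central modulo $p^n$.
\end{lemma}
\begin{proof}
Suppose $y\in U(\g)$ is central modulo $p^j$, where $j\ge1$. Given
$a\in U(\g)$, write $[y,a]=p^jb$. Since $y$ is central modulo $p$, we
have
$$[y^p,a]=p^j\sum_{i=0}^{p-1}y^iby^{p-1-i}\equiv p^{j+1}y^{p-1}b\equiv0
\pmod{p^{j+1}}.$$
The lemma follows by induction.
\end{proof}

If $V$ is a $\g$-lattice over $R_n$, these elements generate a
commutative Artinian $R_n$-subalgebra of $\mathrm{End}_\g\,V$. Its
primitive idempotents split $V$ into lattices each of which has a
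generalised $p$-character.

\begin{lemma}\label{cut}
Let $M$ be a $U(\g)/p^nU(\g)$-module, flat over $R_n$, and let
$z_1,\ldots,z_s\in Z_p$ be an $\overline M$-regular sequence. Suppose
$L:=\overline M/\sum_iz_i\overline M$ is finite dimensional and has
generalised $p$-character $\chi$. Then some quotient of $M$ is a
$\g$-lattice over $R_n$ of rank $p^{(n-1)s}\dim L$ with generalised
$p$-character $\chi$.
\end{lemma}
\begin{proof}
Put $q:=p^{n-1}$, choose lifts $\tilde z_i\in U(\g)$, and set
$V:=M/\sum_i\tilde z_i^{\,q}M$. This is a $U(\g)$-module by
Lemma~\ref{power}. The sequence $z_1^q,\ldots,z_s^q$ is
$\overline M$-regular by \cite[Thm.~16.1]{Ma}. An endomorphism of a
flat $R_n$-module which is injective modulo $p$ has flat cokernel.
Applying this $s$ times we see that $V$ is flat, hence free, over
$R_n$.

By \cite[Thm.~16.2]{Ma}, the graded module of $\overline M$ for the
$(z_1,\ldots,z_s)$-adic filtration is $L[Z_1,\ldots,Z_s]$, with $Z_i$
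the initial form of $z_i$. The $Z_i^q$ form a regular sequence on it.
Hence $\overline V$ has a finite filtration with graded module
$L[Z_1,\ldots,Z_s]/(Z_1^q,\ldots,Z_s^q)$, a direct sum of $q^s$ copies
of $L$.
\end{proof}

\subsection{}
For Weyl algebras the higher trace that we need can be written down
directly. We use Grassmann variables as in Rosset's proof of the
Amitsur--Levitzki theorem \cite{Ro}.

\begin{proof}[Proof of Theorem~\ref{D}]
Lift the matrices of the standard generators to
$X_1,\ldots,X_{2d}\in\Mat_r(R)$. Then
$[X_a,X_b]=\omega_{ab}+p^n\Theta_{ab}$, where $(\omega_{ab})$ is the
standard symplectic matrix and $\Theta_{ab}\in\Mat_r(R)$. In the
algebra $\Mat_r(R)\otimes\Lambda(e_1,\ldots,e_{2d})$ put
$$\theta:=\sum_aX_ae_a,\qquad \omega:=\sum_{a<b}\omega_{ab}e_ae_b,\qquad
\Theta:=\sum_{a<b}\Theta_{ab}e_ae_b.$$
Then $\omega$ is central and $\theta^2-\omega=p^n\Theta$. A cycle of
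even length is an odd permutation and $R$ is torsion-free, so
$\tr\theta^{2j}=0$ for $j\ge1$. Therefore,
$$p^{nd}\tr\Theta^d=\tr(\theta^2-\omega)^d=(-1)^dr\,\omega^d
=\pm\,d!\,r\,e_1\cdots e_{2d}.$$
Now $\tr\Theta^d$ is a sum over the sequences of $d$ disjoint pairs
$\{a<b\}$. The group $\Z/d\Z$ permutes these sequences cyclically and
freely, without changing the summands. So $\tr\Theta^d$ is divisible
by $d$, and $p^{nd}$ divides $(d-1)!\,r$.

Finally, the operators $x_i$ and $\partial/\partial x_i$ act on
$R_n[x_1,\ldots,x_d]/(x_1^{p^n},\ldots,x_d^{p^n})$, which is free of
rank $p^{nd}$.
\end{proof}

\subsection{}\label{cyclic}
In what follows, cyclic homology is always taken over $R$ and in the
derived sense. Thus to a small $R$-linear dg category $\mathcal A$ one
attaches the Hochschild mixed complex $(C(\mathcal A),b,B)$ of a flat
resolution of $\mathcal A$. The group $\HC_j(\mathcal A)$ is the $j$-th
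homology of the complex with terms $\bigoplus_{i\ge0}C_{j-2i}$ and
differential $b+B$. Derived categories and derived functors are given
their usual dg enhancements. We need the following facts; see
\cite[5.3 and Thm.~5.2]{Ke}.
\begin{itemize}
\item[(C1)] For a dg algebra $A$, the natural map
$C(A)\to C(\Perf A)$ is a quasi-isomorphism.
\item[(C2)] A sequence of dg categories which is exact up to direct
summands gives rise to a distinguished triangle of mixed complexes.
\item[(C3)] Let $\mathcal A$ be pretriangulated and idempotent
complete. An object $P$ of $\mathcal A$ defines a functor
$\Perf R\to\mathcal A$. Denote by $\ch_j(P)\in\HC_{2j}(\mathcal A)$ the
image of the canonical generator of $\HC_{2j}(R)=R$. Then $\ch_j$ is a
homomorphism $K_0(\mathcal A)\to\HC_{2j}(\mathcal A)$, natural in
$\mathcal A$.
\end{itemize}
Since $R_n$ is local, the alternating sum of ranks is an isomorphism
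$\rk\colon K_0(\Perf R_n)\to\Z$.

\begin{lemma}\label{trace}
Let $\mathcal A$ be as in {\rm(C3)} and let
$\Psi\colon\mathcal A\to\Perf R_n$ be an $R$-linear dg functor. Suppose
$c\cdot\ch_{d-1}(P)=0$ for some $P\in\mathcal A$, $c\in\Z$ and $d\ge1$.
Then $p^{nd}$ divides $(d-1)!\,c\,\rk\Psi(P)$.
\end{lemma}
\begin{proof}
By (C3), the integer $t:=c\,\rk\Psi(P)$ annihilates the class
$\ch_{d-1}(R_n)$. We compute this class in the standard way, using the
flat resolution $R[\varepsilon]/(\varepsilon^2)$ of $R_n$ in which
$\varepsilon$ has degree $1$ and differential $p^n$. Its normalised
Hochschild complex has $R$-basis
$$u_j:=1\otimes\varepsilon^{\otimes j},\qquad
v_j:=\varepsilon\otimes\varepsilon^{\otimes j}\qquad(j\ge0),$$
where $u_j$ has degree $2j$ and $v_j$ has degree $2j+1$. With a
suitable choice of signs,
$$bu_j=Bu_j=0,\qquad bv_j=p^nu_j,\qquad Bv_j=(j+1)u_{j+1}.$$
Hence $\HC_{2d-2}(R_n)$ is generated by $u_0,\ldots,u_{d-1}$ subject to
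the relations
$$p^nu_j+(j+1)u_{j+1}=0\quad(0\le j\le d-2),\qquad p^nu_{d-1}=0,$$
and $\ch_{d-1}(R_n)=u_0$. The assignment
$$u_j\longmapsto(-1)^j\,\frac{(d-1)!}{j!\,p^{n(d-j)}}$$
respects these relations as a map to $R[p^{-1}]/R$. So $tu_0=0$ forces
$(d-1)!\,t\in p^{nd}R$.
\end{proof}

\section{\bf Cyclic homology of differential operators}

\subsection{}\label{flag}
In this section $p$ is any prime. Fix a split maximal torus $T$ of $G$
and a Borel subgroup containing it, with positive system $\Phi^+$. Let
$X$ be the flag scheme of $G$, which is smooth and projective of
relative dimension $N$ over $R$. For $w\in W$ let $X_w$ be the Schubert
cell of dimension $\ell(w)$, and let $Y_w$ be the $w$-translate of the
opposite big cell. Then $Y_w$ is a $T$-stable affine open subscheme of
$X$ which contains $X_w$ and meets only the cells $X_v$ with $v\ge w$.
Root subgroups provide coordinates
\begin{equation}\label{coord}
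Y_w=\mathrm{Spec}\,R[y_1,\ldots,y_{\ell(w)},z_1,\ldots,z_{N-\ell(w)}],
\qquad X_w=\{z=0\},
\end{equation}
such that the $T$-weights of the $y_i$ are negative roots and those of
the $z_j$ are positive roots.

Fix $d$ with $1\le d\le N$ and put
$$X_{<d}:=\bigcup_{\ell(w)<d}X_w,\qquad
Y:=X\setminus X_{<d}=\bigcup_{\ell(w)\ge d}Y_w.$$
Given a presheaf of complexes $K$, we write $\check C(K)$ for the total
complex of its alternating \v Cech complex with respect to this finite
affine covering of $Y$. We use homological grading, so that \v Cech
degree $q$ contributes $-q$. A superscript $T$ denotes the component
of $T$-weight zero. Passing to this component is an exact functor.

\begin{lemma}\label{deRham}
We have $H^i(Y,\Omega^j_{Y/R})^T=0$ unless $i=j\le N-d$. Consequently,
$H^i_{\rm dR}(Y/R)^T=0$ for $i>2(N-d)$.
\end{lemma}
\begin{proof}
Adding the cells $X_w$ with $\ell(w)\ge d$ one at a time, in order of
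decreasing length, we obtain a chain of $T$-stable open subschemes
ending with $Y$. By excision and the long exact sequences of local
cohomology, it suffices to prove the first claim for the groups
$H^i_{X_w}(Y_w,\Omega^j)$.

Put $c:=N-\ell(w)\le N-d$. By (\ref{coord}), these groups vanish for
$i\ne c$. For $i=c$ they have an $R$-basis consisting of the forms
$y^{\bf a}z^{-\bf b}\,dy_I\,dz_J$ with $|I|+|J|=j$, all $a_k\ge0$ and
all $b_k\ge1$. The weight of such a form is a sum of
$|{\bf a}|+|I|+|{\bf b}|-|J|$ negative roots. It is zero only if
${\bf a}=0$, $I=\varnothing$, all $b_k=1$ and $|J|=c$. In that case
$j=c$. The second claim follows from the Hodge--de Rham spectral
sequence.
\end{proof}

\subsection{}\label{Dtilde}
Let $\n\subset\O_X\otimes\g$ be the bundle whose fibre $\n_x$ is the
Lie algebra of the unipotent radical of the Borel subgroup $x$. It is
an ideal of the action Lie algebroid $\O_X\otimes\g$, and it acts
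trivially on $\O_X$. Let
$$\D:=\big(\O_X\otimes U(\g)\big)\big/\,\n\big(\O_X\otimes U(\g)\big)$$
be the enveloping algebra of the Lie algebroid
$\mathcal T:=(\O_X\otimes\g)/\n$. This is the $R$-form of the sheaf of
crystalline differential operators denoted $\widetilde\D$ in
\cite{BMR}. There is an algebra homomorphism $U(\g)\to\Gamma(X,\D)$.

The order filtration $F_\bullet$ of $\D$ has
$\gr\D=S_{\O_X}(\mathcal T)$. The abstract Cartan algebra $\h$ embeds
into $\Gamma(X,\mathcal T)$ as a space of $G$-invariant sections which
are central in $\D$. The quotient of $\gr\D$ by the ideal generated by
$\h$ is the Poisson algebra of functions on $T^*X$. Over each $Y_w$ we
have
\begin{equation}\label{local}
\gr\D(Y_w)=R[x_1,\ldots,x_N,\xi_1,\ldots,\xi_N]\otimes S(\h),
\end{equation}
where the $x_i,\xi_i$ are Darboux coordinates on $T^*Y_w$.

For an open subscheme $Y'\subseteq X$ let $\mathsf D(Y')$ be the
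derived category of complexes of right $\D_{Y'}$-modules with
quasi-coherent cohomology, and let $\Perf\D_{Y'}$ be its subcategory of
compact objects.

\begin{lemma}\label{descent}
The following are true:
\begin{itemize}
\item[(i)] $\Perf\D_Y$ is the thick subcategory generated by the
objects $E\otimes_{\O_Y}\D_Y$, where $E$ is a perfect complex on $Y$;
\item[(ii)] $C(\Perf\D_Y)$ is quasi-isomorphic to the mixed complex
$\check C(C(\D))$, where $C(\D)$ is the presheaf
$Y'\mapsto C(\D(Y'))$. Under this identification, the map
$C(R)\to C(\Perf\D_Y)$ defined by the object $\D_Y$ is induced by the
unit maps $R\to\D(Y_w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z$ be a closed subset of an open subscheme $Y'$, and let
$\mathsf D_Z(Y')$ consist of the objects supported on $Z$. The
analogous category of $\O_{Y'}$-modules is generated by the perfect
complexes $E$ supported on $Z$; see \cite[Thm.~6.8]{Rq}. Restriction
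of scalars from $\D$ to $\O$ is conservative, preserves direct sums,
and has left adjoint $-\otimes_\O\D$. Hence the objects
$E\otimes_\O\D$ are compact in $\mathsf D(Y')$ and generate
$\mathsf D_Z(Y')$. Taking $Z=Y'=Y$ gives (i).

Restriction from $Y'$ to $Y'\setminus Z$ has kernel $\mathsf D_Z(Y')$
and a fully faithful right adjoint, the derived direct image. By
Neeman's localisation theorem \cite[Thm.~2.1]{Ne}, the sequence of
categories of compact objects
$$\Perf_Z\D_{Y'}\longrightarrow\Perf\D_{Y'}\longrightarrow
\Perf\D_{Y'\setminus Z}$$
is exact up to direct summands. Its first term does not change when
$Y'$ is replaced by an open neighbourhood of $Z$. By (C2), the functor
$Y'\mapsto C(\Perf\D_{Y'})$ therefore has the Mayer--Vietoris property,
and by induction it satisfies descent for finite open coverings. If
$Y'$ is affine, then $\D_{Y'}$ is a compact generator of
$\mathsf D(Y')$ with derived endomorphism algebra $\D(Y')$. These
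generators are compatible with restriction, so (ii) follows from (C1).
\end{proof}

\subsection{}
We now come to the main result of this section.

\begin{prop}\label{vanish}
There is an integer $a\ge0$, depending only on $\Phi$, such that
$(N!)^a\,\ch_{d-1}(\D_Y)=0$ in $\HC_{2d-2}(\Perf\D_Y)$.
\end{prop}
\begin{proof}
Call a complex {\it negligible} if its homology groups in all degrees
less than $2d$ are killed by a power of $N!$ whose exponent is bounded
in terms of $\Phi$. This property is preserved by extensions, provided
that their number is bounded in terms of $\Phi$.

\smallskip\noindent
(a) Let $Y'$ be an intersection of members of our covering. Put
$A:=\D(Y')$ and $S:=\gr A$, a smooth graded $R$-algebra. Filter
$C_i:=A^{\otimes(i+1)}$ by total order. Both $b$ and $B$ preserve this
filtration, and $\gr C=C(S)$. By the Hochschild--Kostant--Rosenberg
theorem \cite[Thm.~3.4.4]{Ld}, antisymmetrisation identifies
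$H_i(\gr_jC)$ with the component $\Omega^i_S[j]$ of order $j$ in
$\Omega^i_{S/R}$. Here $df$ is given the same order as $f$.

The first differential $\Omega^i_S[j]\to\Omega^{i-1}_S[j-1]$ in the
spectral sequence of the filtered complex $C$ is, up to sign, the
operator $\delta=[\iota_\pi,d]$, where $\pi$ is the Poisson bivector.
In characteristic $0$ this is \cite[Thm.~3.1.1]{Br}. It holds over $R$
because the modules $\Omega^i_{S/R}$ are torsion-free. For $s\in\Z$ let
$K(s)$ be the complex with terms $K(s)_i:=\Omega^i_S[s+i]$ and this
differential. Define
$$L(s)_i:=\{c\in F_{s+i}C_i\mid bc\in F_{s+i-1}C_{i-1}\}.$$
The $L(s)$ form an increasing family of subcomplexes of $(C,b)$. The
relation $bB=-Bb$ gives $B\,L(s)\subseteq L(s-1)$. So $L(0)$ is a mixed
subcomplex of $C$, and it contains the image of $C(R)$.

Taking the class of the symbol is a surjective chain map
$L(s)\to K(s)$. Its kernel $J$ has terms
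$J_i=F_{s+i-1}C_i+b(F_{s+i}C_{i+1})$. We claim that $J/L(s-1)$ is
acyclic. Indeed, let $c=c'+bc''$ with $c'\in F_{s+i-1}C_i$ and
$c''\in F_{s+i}C_{i+1}\subseteq J_{i+1}$. If $bc\in L(s-1)$, then
$bc'\in F_{s+i-2}C_{i-1}$, so that $c'\in L(s-1)$. This proves the
claim and yields quasi-isomorphisms
\begin{equation}\label{dec}
L(s)/L(s-1)\longrightarrow K(s),
\end{equation}
which are $T$-equivariant and natural in $Y'$.

In the coordinates (\ref{local}), the order of a monomial form minus
its degree equals its polynomial degree in the $\xi_i$ and $\h$ minus
the number of factors $dx_i$. Hence $K(s)=0$ for $s<-N$. Since
$L(s)_i=0$ for $s<-i$, it follows from (\ref{dec}) that $L(-N-1)$ is
acyclic.

\smallskip\noindent
(b) Let $K_0(s)$ be defined like $K(s)$, with $S$ replaced by the ring
of functions on $T^*Y'$. We claim that $\check C(K_0(s))^T$ is
negligible for all $s\le0$.

The symplectic star operator of $T^*Y'$ is given in Darboux coordinates
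by $*(dx_I\,d\xi_J)=\pm\,dx_{J'}\,d\xi_{I'}$, where $I'$ and $J'$ are
the complements of $I$ and $J$. So it is an isomorphism over $R$ from
$\Omega^i[s+i]$ onto $\Omega^{2N-i}[N+s]$. It is natural in $Y'$ and
$T$-equivariant, and $\delta=\pm*d\,*$ by \cite[Thm.~2.2.1]{Br}. Thus
$K_0(s)$ identifies with the component of order $N+s$ in the de Rham
complex of $T^*Y'$, with $j$-forms placed in degree $2N-j$.

If $N+s<0$, this component is zero. If $0<N+s\le N$, then contraction
with the fibrewise Euler vector field is a natural $T$-equivariant
homotopy between zero and multiplication by $N+s$. So $N!$ kills the
homology of $\check C(K_0(s))^T$. If $N+s=0$, the component is the de
Rham complex of $Y'$, and
$$H_i\big(\check C(K_0(-N))^T\big)=H^{2N-i}_{\rm dR}(Y/R)^T.$$
This vanishes for $i<2d$ by Lemma~\ref{deRham}, and the claim follows.

\smallskip\noindent
(c) Let $-N\le s\le0$. Filter $K(s)$ by the powers of the ideal of
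$\Omega^\bullet_{S/R}$ generated by $\h$ and $d\h$. As $\h$ is Poisson
central, $\delta$ commutes up to sign with multiplication by these
generators. The associated graded complex is therefore
$$\bigoplus_{j,\,l\ge0}S^j(\h)\otimes\Lambda^l(\h)\otimes K_0(s-j),$$
with $\Lambda^l(\h)$ placed in degree $l\ge0$. Only the terms with
$j\le N$ and $l\le\rk\h$ are nonzero. By (b), the complex
$\check C(K(s))^T$ is negligible. By (a), so is the mixed complex
$\mathcal M:=\check C(L(0))^T$.

The complex $\mathcal M$ vanishes in degrees below $-|W|$. Hence
$\HC_{2d-2}(\mathcal M)$ has a filtration of bounded length whose
factors are subquotients of the groups $H_{2d-2-2i}(\mathcal M)$ with
$i\ge0$. So it is killed by $(N!)^a$ for some $a=a(\Phi)$. The unit map
$C(R)\to\check C(C(\D))$ factors through $\mathcal M$, and
Lemma~\ref{descent}(ii) completes the proof.
\end{proof}

\section{\bf Divisibility of ranks}

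\subsection{}
In this section we assume that $p$ is very good for $G$. Then $\g_\k$
has a nondegenerate $G_\k$-invariant symmetric bilinear form
$(\,\cdot\,,\,\cdot\,)$. For $\chi\in\g_\k^*$ put
$$\mathcal B_\chi:=\{x\in X(\k)\mid\chi(\n_x)=0\}.$$
If $\chi=(y,\,\cdot\,)$, this is the variety of Borel subalgebras
containing $y$. The dimension formula for Springer fibres, applied in
the centraliser of the semisimple part of $y$, gives
\begin{equation}\label{springer}
\dim\mathcal B_\chi=N-d(\chi);
\end{equation}
see \cite[\S\S10, 13]{Ja}. Write $X_n:=X\otimes_RR_n$.

\begin{lemma}\label{loc}
Let $V$ be a $\g$-lattice over $R_n$ with generalised $p$-character
$\chi$, and put $\mathcal F:=\D\otimes^{\mathbb L}_{U(\g)}V$. Then
$\mathcal F$ is a perfect complex on $X_n$ supported on
$\mathcal B_\chi$, and $\rk R\Gamma(X_n,\mathcal F)=|W|\cdot\rk V$.
\end{lemma}
\begin{proof}
By the PBW theorem, $\O_X\otimes U(\g)$ is locally free as a left
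module over the enveloping algebra of the bundle of Lie algebras $\n$.
Hence the Chevalley--Eilenberg complex $\Lambda^\bullet\n\otimes_RU(\g)$
is a resolution of the $(\O_X,U(\g))$-bimodule $\D$. Its terms are flat
over $U(\g)$. So $\mathcal F$ is represented by
$\Lambda^\bullet\n\otimes_RV$, a bounded complex of vector bundles on
$X_n$.

The fibre of this complex at $x\in X(\k)$ computes
$\mathrm{Tor}^{U(\n_x)}_\bullet(\k,\overline V)$. Suppose
$\chi(y)\ne0$ for some $y\in\n_x$. The central element $y^p-y^{[p]}$ of
$U(\n_x)$ annihilates $\k$ and is invertible on $\overline V$, so the
fibre is acyclic. This proves the claim about the support.

The rank of $R\Gamma(X_n,\mathcal F)$ is the Euler characteristic of
$\Lambda^\bullet\n\otimes\overline V$ on $X_\k$. There the invariant
form identifies $\n$ with $\Omega^1$. The alternating sum of the Euler
characteristics of the $\Omega^i_{X_\k}$ is the same as in
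characteristic $0$, where it equals $|W|$.
\end{proof}

\subsection{}
The next result holds for all very good primes.

\begin{theorem}\label{div}
Let $a$ be as in Proposition~\ref{vanish} and put
$c(\Phi):=(N!)^{a+1}|W|$. If $V$ is a $\g$-lattice over $R_n$ with
generalised $p$-character $\chi$, then $p^{nd(\chi)}$ divides
$c(\Phi)\rk V$.
\end{theorem}
\begin{proof}
(a) We may assume that $d:=d(\chi)\ge1$. Let $X_{<d}$ and $Y$ be as in
(\ref{flag}). By (\ref{springer}), the dimensions of $\mathcal B_\chi$
and $X_{<d}(\k)$ add up to $N-1$. Since $G_\k$ acts transitively on
$X_\k$, some translate $g\mathcal B_\chi=\mathcal B_{g\chi}$ does not
meet $X_{<d}$; see \cite[Thm.~2]{Kl}. As $G$ is smooth and $R$ is
complete, $g$ lifts to $G(R)$. Twisting $V$ by the corresponding
automorphism of $\g$, we may assume that $\mathcal B_\chi\subset Y$.

\smallskip\noindent
(b) For $P\in\mathsf D(Y)$ define a complex of $R_n$-modules
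$$\Psi(P):=R\Gamma\big(Y,P\otimes^{\mathbb L}_{U(\g)}V\big).$$
Let $P=E\otimes_\O\D_Y$ with $E$ perfect. Then
$P\otimes^{\mathbb L}_{U(\g)}V=E\otimes^{\mathbb L}_\O\mathcal F|_Y$
is a perfect complex on $Y\otimes_RR_n$ supported on $\mathcal B_\chi$,
by Lemma~\ref{loc}. Since $\mathcal B_\chi$ is closed in $X_n$, the
direct image of this complex on $X_n$ is its extension by zero and is
again perfect. As $X_n$ is flat and projective over $R_n$, the complex
$\Psi(P)$ is perfect. By Lemma~\ref{descent}(i), we obtain an
$R$-linear functor
$$\Psi\colon\Perf\D_Y\longrightarrow\Perf R_n.$$
Moreover, $\Psi(\D_Y)=R\Gamma(X_n,\mathcal F)$ has rank $|W|\rk V$.
Proposition~\ref{vanish} and Lemma~\ref{trace} now show that $p^{nd}$
divides $(d-1)!\,(N!)^a\,|W|\rk V$. Since $d\le N$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
An odd prime $p>N$ exceeds the Coxeter number $2N/\rk\h$. So it is very
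good and divides neither $|W|$ nor $N!$. Now apply Theorem~\ref{div}.
\end{proof}

\subsection{}
We deduce Theorem~\ref{C} by cutting the $p$-support down to a point.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\mathfrak q$ be the prime ideal of $Z_p$ defining $\Sigma$. The
$Z_p$-module $\overline M$ is finitely generated. Hence there is
$f\in Z_p\setminus\mathfrak q$ such that $\overline M_f$ has a
filtration with $\mu$ factors, all isomorphic to
$(Z_p/\mathfrak q)_f$. The function $\chi\mapsto d(\chi)$ equals $d$ on
a dense open subset of $\Sigma$. So we can choose a regular closed
point $\chi$ of $\mathrm{Spec}\,(Z_p/\mathfrak q)_f$ with $d(\chi)=d$.
Let $z_1,\ldots,z_s\in Z_p$ map to a regular system of parameters at
$\chi$. After replacing $f$ by a multiple not vanishing at $\chi$, the
$z_i$ form a regular sequence in $(Z_p/\mathfrak q)_f$ which generates
the maximal ideal of $\chi$. They are then $\overline M_f$-regular, and
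$\overline M_f/\sum_iz_i\overline M_f$ has dimension $\mu$ and
generalised $p$-character $\chi$.

Let $M'$ be the localisation of $M$ at the central element
$\tilde f^{\,p^{n-1}}$; see Lemma~\ref{power}. It is flat over $R_n$
and has reduction $\overline M_f$. Applied to $M'$, Lemma~\ref{cut}
gives a lattice of rank $p^{(n-1)s}\mu$ with generalised $p$-character
$\chi$. By Theorem~\ref{A}, this number is divisible by $p^{nd}$. It
remains to note that $nd-(n-1)s=d+(n-1)(d-s)$.
\end{proof}

\section{\bf Small lattices and finite $W$-algebras}

\subsection{}
In this section $p\gg0$, with a bound depending only on $\Phi$. Call a
lattice over $R_n$ with generalised $p$-character $\chi$ {\it small} if
it has rank $p^{nd(\chi)}$. We use the same terminology for Levi
subalgebras of $\g$. Since $G(R)$ maps onto $G(\k)$, the existence of a
small lattice depends only on the orbit of $\chi$.

\begin{lemma}\label{ind}
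Let $\p=\l\oplus\u$ be a standard parabolic subalgebra of $\g$, and let
$\chi\in\g_\k^*$ vanish on $\u_\k$. Let $V_0$ be an $\l$-lattice over
$R_n$ with generalised $p$-character $\chi|_{\l_\k}$. Then there is a
$\g$-lattice over $R_n$ of rank $p^{n\dim\u_\k}\rk V_0$ with
generalised $p$-character $\chi$.
\end{lemma}
\begin{proof}
Let $\u$ act trivially on $V_0$ and put $M:=U(\g)\otimes_{U(\p)}V_0$, a
free $R_n$-module. Take a basis $y_1,\ldots,y_s$ of the nilradical
opposite to $\u_\k$ and set $z_i:=y_i^p-y_i^{[p]}-\chi(y_i)^p$. By the
PBW theorem, $\overline M$ is free of rank $p^s\rk V_0$ over the
polynomial algebra $\k[z_1,\ldots,z_s]$. For $y\in\p_\k$ the central
element $y^p-y^{[p]}-\chi(y)^p$ is nilpotent on $\overline V_0$, hence
on $\overline M$. So $\overline M/\sum_iz_i\overline M$ has generalised
$p$-character $\chi$, and Lemma~\ref{cut} applies.
\end{proof}

\subsection{}\label{Walg}
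To deal with the nilpotent orbits which are not induced, we recall some
facts from \cite[Sect.~4]{P07} and \cite[Sect.~2]{P10}. The nilpotent
orbits of $\g_\k$ and $\g_{\mathbb C}$ have a common finite set of
representatives in the Chevalley $\Z$-form, independent of $p\gg0$, and
corresponding orbits have the same dimension. Let $e\ne0$ be one of
these representatives, $\chi:=(e,\,\cdot\,)$ and $d:=d(\chi)$.

Let $A$ be a ring obtained from $\Z$ by inverting a sufficiently
divisible integer. Over $A$ we have the Dynkin grading
$\g_A=\bigoplus_i\g_A(i)$ with $e\in\g_A(2)$, and a graded subalgebra
$\m_A$ of rank $d$ such that
$$\bigoplus_{i\le-2}\g_A(i)\subseteq\m_A\subseteq
\bigoplus_{i\le-1}\g_A(i)$$
and $\chi$ is a character of $\m_A$. Put
$$Q_A:=U(\g_A)\otimes_{U(\m_A)}A_\chi,\qquad
U(\g_A,e):=(\mathrm{End}_{\g_A}Q_A)^{\rm op}.$$
The algebra $U(\g_A,e)$ is an $A$-form of the finite $W$-algebra
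$U(\g_{\mathbb C},e)$. The Kazhdan filtration, in which $\g_A(i)$ has
degree $i+2$, makes $\gr U(\g_A)$ commutative and $\gr Q_A$ a
polynomial algebra. We need the following two facts.

\begin{itemize}
\item[(W1)] There are homogeneous elements
$X_1,\ldots,X_d\in\bigoplus_{i\ge-1}\g_A(i)$ and elements
$\Theta_1,\ldots,\Theta_m\in U(\g_A,e)$ such that the ordered monomials
$\Theta^{\bf b}$ form an $A$-basis of $U(\g_A,e)$, and the symbols of
the $X_i$ and the $\Theta_j(1_\chi)$ freely generate $\gr Q_A$. In
particular, the vectors $X^{\bf a}\otimes1_\chi$ form a basis of the
right $U(\g_A,e)$-module $Q_A$. See \cite[Lemma~4.2]{P07} and
\cite[2.2, 2.3, 2.7]{P10}.
\item[(W2)] The algebra $U(\g_{\mathbb C},e)$ has a $1$-dimensional
representation. For classical types this is due to Losev \cite{Lo}.
For exceptional types it was reduced to rigid orbits in \cite{P10}, and
those were settled in \cite{GRU} and \cite{P14}.
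\end{itemize}

\begin{prop}\label{rigid}
If $e$ is rigid in $\g_\k$, then for every $n\ge 1$ there is a small
$\g$-lattice over $R_n$ with generalised $p$-character $\chi$.
\end{prop}
\begin{proof}
(a) The $1$-dimensional representations of $U(\g_{\mathbb C},e)$ form
an affine variety defined over $\mathbb Q$. By (W2), one of them sends
all $\Theta_j$ to algebraic numbers. It maps $U(\g_A,e)$ into a
finitely generated subring of a number field. For $p\gg0$ the prime $p$
is unramified in this field and the generators of the subring are
integral at $p$, so the subring maps to $R$. We thus obtain a ring
homomorphism $U(\g_A,e)\to R$. Put
$$M:=Q_A\otimes_{U(\g_A,e)}R_n.$$
By (W1), this $U(\g)$-module is free over $R_n$ with basis
$\{X^{\bf a}\otimes1\}$. Also by (W1), the Kazhdan filtration of
$\overline M$ has $\gr\overline M=\k[X_1,\ldots,X_d]$, with all $X_i$
of positive degree.

Set $z_i:=X_i^p-X_i^{[p]}\in Z_p$. If $X_i\in\g_\k(j)$, then
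$X_i^{[p]}\in\g_\k(pj)$ has Kazhdan degree $pj+2<p(j+2)$. So the symbol
of $z_i$ is $X_i^p$. It follows that $\overline M$ is free of rank
$p^d$ over $\k[z_1,\ldots,z_d]$. Hence
$L:=\overline M/\sum_iz_i\overline M$ has dimension $p^d$.

\smallskip\noindent
(b) Let $\eta$ be the $p$-character of a composition factor of $L$. By
\cite{P95}, or by Theorem~\ref{A} with $n=1$, we have $d(\eta)\le d$.
We show that $\eta$ is conjugate to $\chi$, following the proof of
\cite[Prop.~3.2]{P10}.

For $y\in\m_\k$ we have $\chi(y^{[p]})=0$, so $y^p-y^{[p]}$ acts on
$\overline M$ as the scalar $\chi(y)^p$. Thus $\eta$ agrees with $\chi$
on $\m_\k$, and $\eta=(e+\sum_{i\le1}y_i,\,\cdot\,)$ for some
$y_i\in\g_\k(i)$. Consider the curve
$$e(t):=e+\sum_{i\le1}t^{2-i}y_i\qquad(t\in\k).$$
The Dynkin grading comes from a cocharacter of $G_\k$. Hence for
$t\ne0$ the element $e(t)$ is conjugate to $t^2e(1)$, and its orbit has
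dimension $2d(\eta)$. As $e(0)=e$, semicontinuity gives $d(\eta)\ge d$.
So $d(\eta)=d$, and the whole curve lies in a sheet of $\g_\k$
containing $e$. Since $e$ is rigid, the only such sheet is the orbit of
$e$; see \cite{Bo} and \cite[3.5]{P10}. Therefore,
$\eta\in G_\k\cdot\chi$.

Our composition factor has dimension at least $p^{d(\eta)}=p^d$, so it
is the whole of $L$. Lemma~\ref{cut} now gives a lattice of rank
$p^{(n-1)d}p^d=p^{nd}$ with generalised $p$-character $\eta$. As $\eta$
is conjugate to $\chi$, the proof is complete.
\end{proof}

\subsection{}
It remains to combine the two constructions.

\begin{proof}[Proof of Theorem~\ref{B}]
We use induction on the rank of $\Phi$. Let $\l$ be a proper standard
Levi subalgebra of $\g$. As $p\gg0$, it is the direct sum of its centre
and Chevalley forms of simple Lie algebras of smaller rank. The centre
of $\l_\k$ is abelian, so it has a $1$-dimensional module with any
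prescribed $p$-character, and this module lifts to $R_n$. Taking tensor
products and using the induction hypothesis, we see that small
$\l$-lattices exist for all linear functions on $\l_\k$.

Write $\chi=(y,\,\cdot\,)$ and let $y=y_s+y_n$ be the Jordan
decomposition of $y$. If $y=0$, the trivial lattice is small. If $y$ is
a nonzero rigid nilpotent element, we apply Proposition~\ref{rigid}. In
the remaining cases, after conjugating $y$, there is a proper standard
parabolic subalgebra $\p=\l\oplus\u$ such that one of the following
holds:
\begin{itemize}
\item[(i)] $y_s\ne0$ and $\l_\k$ is the centraliser of $y_s$, so that
$y\in\l_\k$;
\item[(ii)] $y\in y_0+\u_\k$ is induced from a nilpotent element
$y_0\in\l_\k$.
\end{itemize}
In both cases $\chi$ vanishes on $\u_\k$ and
$$d(\chi)=\dim\u_\k+d(\chi|_{\l_\k}).$$
In case (i) this holds because $y$ has the same centraliser in $\g_\k$
and $\l_\k$. In case (ii) it is the Lusztig--Spaltenstein dimension
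formula \cite[Thm.~1.3]{LS}. Applying Lemma~\ref{ind} to a small
$\l$-lattice with generalised $p$-character $\chi|_{\l_\k}$, we obtain
a $\g$-lattice of rank $p^{nd(\chi)}$, as required. Only finitely many
primes were excluded, and they depend on neither $n$ nor $\chi$.
\end{proof}

For $n=1$ the factors $c(\Phi)$ in Theorem~\ref{div} and $(d-1)!$ in
Theorem~\ref{D} are known to be unnecessary. Our method does not remove
them for small primes.

\begin{question}
{\it Do Theorems~\ref{A} and~\ref{B} hold for all very good primes? Can
the factor $(d-1)!$ be omitted from Theorem~\ref{D} when $p<d$ and
$n\ge2$?}
\end{question}

\end{document}
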